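\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Extremal maps in the symmetrised bidisc]{Extremal holomorphic maps in the symmetrised bidisc via duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the theorem of Kosi\'nski and Zwonek that every $3$-extremal map in the symmetrised bidisc is inner and rational of degree at most $4$. As stated, the theorem is false: the map $(b+g,bg)$ is a $3$-extremal for every automorphism $b$ and every holomorphic self-map $g$ of the unit disc. A short duality argument shows that there are no other exceptions. It applies to weak $m$-extremals for all $m$, with the degree bound $2m-2$.
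\end{abstract}

\maketitle

\section{Introduction}

In what follows $\DD$ is the open unit disc and $\TT$ is its boundary. For a domain $D\subset\CC^n$ we write $\OO(\DD,D)$ for the holomorphic maps $\DD\to D$, and $\OO(\overline\DD,D)$ for the holomorphic maps from a neighbourhood of $\overline\DD$ to $D$.

Take $m\geq2$ and distinct points $\lambda_1,\ldots,\lambda_m\in\DD$, called \emph{nodes}. A map $\varphi\in\OO(\DD,D)$ is a \emph{weak $m$-extremal} for these nodes if no element of $\OO(\overline\DD,D)$ agrees with $\varphi$ at all of them. The data $\lambda_j\mapsto\varphi(\lambda_j)$ are then called \emph{extremally solvable}. If this holds for every choice of $m$ nodes, $\varphi$ is an \emph{$m$-extremal}. The stronger notion comes from Agler, Lykova and Young \cite{ALY1}, the weaker one from Kosi\'nski and Zwonek \cite{KZ}. The model case $D=\DD$ is governed by Pick's theorem, which we need in the following form (see \cite{Pick} or \cite[Chapter~I, \S2]{Gar}).

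\begin{theorem}\label{pick}
Let $g\in\OO(\DD,\DD)$ and fix $m$ nodes. Some Blaschke product of degree at most $m$ agrees with $g$ at the nodes. Unless $g$ is a Blaschke product of degree at most $m-1$, so does some function in $\OO(\overline\DD,\DD)$.
\end{theorem}

Our subject is the \emph{symmetrised bidisc} $\GG_2=\{(z_1+z_2,z_1z_2):z_1,z_2\in\DD\}$, whose Shilov boundary is $\partial_s\GG_2=\{(z_1+z_2,z_1z_2):z_1,z_2\in\TT\}$. A map in $\OO(\DD,\GG_2)$ is \emph{rational of degree at most $n$} if it equals $(P_1/Q,P_2/Q)$ for polynomials $P_1,P_2,Q$ of degree at most $n$. Such a map is \emph{$\GG_2$-inner} if it sends $\TT$ into $\partial_s\GG_2$.

Agler, Lykova and Young asked whether all $m$-extremals in this setting are rational \cite[Question~14.2]{ALY1}, and they found a large class of $3$-extremals that are rational of degree at most $4$ \cite{ALY2}. The main theorem of \cite{KZ} (Theorem~22 there) asserts that \emph{every $3$-extremal in $\GG_2$ is $\GG_2$-inner and rational of degree at most $4$}. Kosi\'nski \cite[Theorem~2]{Kos} asserts that weak $m$-extremals are rational and $\GG_2$-inner for every $m$. Both papers lift the map to a Cartan domain, run Schur's algorithm there, and then argue with the tetrablock and with Nash functions. (Statement numbers in these two papers refer to their arXiv versions.)

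\emph{These assertions are false as stated, so we cannot prove them in full.} Consider $\lambda\mapsto(\lambda,0)$, which is not $\GG_2$-inner. If $(s,p)\in\OO(\overline\DD,\GG_2)$ agreed with it at three nodes, then $\lambda^2-s(\lambda)\lambda+p(\lambda)$ would have three zeros in $\DD$, whereas the argument principle gives exactly two. So this map is a $3$-extremal. We do not know of an earlier mention of this example or of a correction.

Our aim is a short proof of the sharp form of the theorem. Theorem~\ref{main} says that a weak $m$-extremal is $\GG_2$-inner and rational of degree at most $2m-2$, unless it belongs to an explicit family, all of whose members are $m$-extremals. For $m=3$, Theorem~\ref{three} gives the conclusion of \cite{KZ} for every map for which it is true and lists the remaining ones. It also shows that the conclusion holds without exception for a suitable solution of each extremally solvable problem.

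The proof rests on one application of the Hahn--Banach theorem. This attaches to a matrix lifting $F$ of the extremal a matrix polynomial $A$ such that $A$ commutes with $F$ and $F^2A$ is the reflection of $A$ in the circle (Proposition~\ref{dual}). The theorem is then read off from the rank of $A$. Automorphism groups, Schur's algorithm, the tetrablock and Nash functions are not needed, and no result of \cite{KZ} or \cite{Kos} is used.

Several ingredients are borrowed. The lifting is due to Agler and Young \cite{AY} and is also the first step in \cite{KZ,Kos}. Conjugating by invertible holomorphic matrices to lower a norm is an idea of Bercovici, Foias and Tannenbaum \cite{BFT}. Dual extremal functions are classical (see \cite[Chapter~IV]{Gar}), and $A$ plays the part of the dual map of a stationary disc in Lempert's theory \cite{Lem}. The use of Theorem~\ref{pick} to move one eigenvalue away from $\TT$ follows \cite{KZ}.

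We end with notation. Let $r(s,p)$ be the largest modulus of a root of $z^2-sz+p$. The function $r$ is continuous and $\GG_2=\{r<1\}$. Matrices are $2\times2$, with operator norm $\|\cdot\|$, trace norm $\|\cdot\|_1$, adjoint $X^*$ and commutator $[X,Y]=XY-YX$. Scalar and matrix functions in the Hardy spaces $H^1$ and $H^\infty$ are identified with their boundary values, and $\sigma$ is normalised arc length on $\TT$. Given the nodes, we put
\[
N(\lambda)=\prod_{j=1}^m(\lambda-\lambda_j)(1-\bar\lambda_j\lambda),\qquad w(\lambda)=\prod_{j=1}^m|\lambda-\lambda_j|^2 .
\]
The zeros of $N$ in $\overline\DD$ are the nodes, they are simple, and $N=\lambda^mw$ on $\TT$. Finally, a Blaschke product $b$ with zeros $a_1,\ldots,a_d$ satisfies
\begin{equation}\label{bl}
b=\omega\lambda^d\,\overline Q/Q\quad\text{on }\TT,\qquad\text{where }\omega\in\TT,\quad Q(\lambda)=\prod_{i=1}^d(1-\bar a_i\lambda).
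\end{equation}

\section{Matrix liftings of analytic discs and their dual polynomials}

We first recall the lifting, together with its proof.

\begin{lemma}[see \cite{AY}]\label{lift}
For every bounded holomorphic map $\varphi=(s,p):\DD\to\CC^2$ there is a matrix function $F\in H^\infty$ such that
\[
(\tr F,\det F)=\varphi,\qquad \|F\|_\infty=\esssup_\TT\, r\circ\varphi .
\]
In particular, $r\circ\varphi\leq\esssup_\TT r\circ\varphi$ on $\DD$.
\end{lemma}

\begin{proof}
Write $s^2/4-p=f_1f_2$ with $f_1,f_2\in H^\infty$ and $|f_1|=|f_2|$ a.e.\ on $\TT$. For $f_1$ one can take a square root of the outer factor of $s^2/4-p$; if this function vanishes identically, take $f_1=f_2=0$. The matrix
\[
F=\begin{pmatrix}s/2&f_1\\ f_2&s/2\end{pmatrix}
\]
has trace $s$ and determinant $p$. It is normal a.e.\ on $\TT$, so there its norm equals its spectral radius $r\circ\varphi$. On $\DD$ we have $r\circ\varphi\leq\|F\|\leq\|F\|_\infty$.
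\end{proof}

The next result is the core of the paper.

\begin{prop}\label{dual}
Let $F\in H^\infty$ be a matrix function with $\|F\|_\infty\leq1$ such that $\varphi=(\tr F,\det F)$ is a weak $m$-extremal in $\GG_2$. Then there is a matrix polynomial $A\not\equiv0$ of degree at most $2m-2$ such that
\begin{equation}\label{key}
FA=AF,\qquad F^2A=\widetilde A\qquad\text{on }\DD,
\end{equation}
where $\widetilde A$ is the polynomial $\lambda^{2m-2}A(1/\bar\lambda)^*$.
\end{prop}

\begin{proof}
Let $L$ be a matrix polynomial that agrees with $F$ at the nodes, and put
\[
\mathcal M=\{[X,L]+NY:\ X,Y\text{ matrix polynomials}\}.
\]

\emph{Step 1: $\|L+G\|_\infty\geq1$ for every $G\in\mathcal M$.} Suppose that $\|L+G\|_\infty<1$ for some $G=[X,L]+NY$. The function $R=L+G-F-[X,F]$ vanishes at the nodes. Hence
\[
F_t:=e^{tX}Fe^{-tX}+tR
\]
has the same trace and determinant as $F$ at each node. Uniformly on $\DD$ we have
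\[
F_t=(1-t)F+t(L+G)+O(t^2),
\]
so $\|F_t\|_\infty<1$ for small $t>0$. Thus $\psi=(\tr F_t,\det F_t)$ agrees with $\varphi$ at the nodes and has relatively compact image in $\GG_2$. For $\rho<1$ close to $1$, add to $\psi(\rho\lambda)$ the small Lagrange polynomial that restores the values at the nodes. The result belongs to $\OO(\overline\DD,\GG_2)$, which contradicts extremality.

\emph{Step 2: the dual function.} By Step 1 and the Hahn--Banach theorem, there is a linear functional $\Lambda$ on $\mathcal C(\TT,\CC^{2\times2})$ with $\|\Lambda\|\leq1$, $\Lambda(L)=1$ and $\Lambda|_{\mathcal M}=0$. Write $\Lambda(G)=\int\tr(G\,d\mu)$ with a matrix measure $\mu$. The entries of $N\,d\mu$ annihilate $\lambda^k$ for all $k\geq0$. By the theorem of F.~and M.~Riesz (see \cite[Chapter~II]{Gar}), $N\,d\mu=\lambda A\,d\sigma$ for some $A\in H^1$. Therefore
\[
\Lambda(G)=\int_\TT\tr(GH)\,d\sigma,\qquad H:=\frac{\lambda A}{N}=\frac{\lambda^{1-m}A}{w},\qquad\int_\TT\|H\|_1\,d\sigma\leq1 .
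\]
This formula defines $\Lambda$ on $H^\infty$ as well. If $G\in H^\infty$ vanishes at the nodes, then $GH=\lambda(G/N)A\in\lambda H^1$, so $\Lambda(G)=0$. We may thus replace $L$ by $F$ and obtain
\begin{equation}\label{lam}
\Lambda(F)=1,\qquad\Lambda([X,F])=0\quad\text{for all matrix polynomials }X.
\end{equation}
In particular, $A\not\equiv0$.

\emph{Step 3: the case of equality.} We have $\re\tr(FH)\leq\|H\|_1$ a.e.\ on $\TT$, and $\Lambda(F)=1$ forces equality a.e. At a point of equality take a singular value decomposition $H=\sum\alpha_ku_kv_k^*$, where $\alpha_k>0$ and $(u_k)$, $(v_k)$ are orthonormal systems. Then $\sum\alpha_k\re(v_k^*Fu_k)=\sum\alpha_k$. Since $\|F\|\leq1$, it follows that $Fu_k=v_k$ and $F^*v_k=u_k$. Consequently
\[
FH=\sum\alpha_kv_kv_k^*,\qquad HF=\sum\alpha_ku_ku_k^*,\qquad FHF=H^* .
\]
So the integrable function $C=FH-HF$ is Hermitian a.e. By \eqref{lam},
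\[
\int_\TT\tr(XC)\,d\sigma=\Lambda([X,F])=0
\]
for all matrix polynomials $X$. Hence the Fourier coefficients of $C$ of non-positive index vanish. As $C=C^*$, so do all the others. Thus $FH=HF$ and $F^2H=H^*$. Since $w>0$ on $\TT$, this means that
\[
FA=AF,\qquad F^2A=\lambda^{2m-2}A^*\qquad\text{a.e.\ on }\TT .
\]
The function $F^2A$ lies in $H^1$, so $A$ has no non-zero Fourier coefficient of index greater than $2m-2$. Therefore $A$ is a polynomial of degree at most $2m-2$, and the two identities extend to $\DD$ as \eqref{key}.
\end{proof}

\section{Description of (weak) $m$-extremals in the symmetrised bidisc}

\subsection{Extremals of the form $(b+g,bg)$}

We begin with the family that contains the counterexamples.

\begin{prop}\label{red}
Let $b$ be a Blaschke product of degree $d\geq1$, let $g\in\OO(\DD,\DD)$, and put $\varphi=(b+g,bg)$.
\begin{enumerate}
\item[(a)] If $2d<m$, then $\varphi$ is an $m$-extremal in $\GG_2$.
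\item[(b)] If $2d\geq m$ and $g$ is not a Blaschke product of degree at most $m-1$, then $\varphi$ is not a weak $m$-extremal for any choice of nodes.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Suppose that $(s,p)\in\OO(\overline\DD,\GG_2)$ agrees with $\varphi$ at $m$ nodes. Then $h=b^2-sb+p$ vanishes at each of them. At a point of $\TT$ we have
\[
h/b^2=(1-z_1/b)(1-z_2/b),
\]
where $z_1,z_2\in\DD$ are the roots of $z^2-sz+p$. Both factors have positive real part, so $h/b^2$ omits $(-\infty,0]$ on $\TT$. By the argument principle $h$ has as many zeros in $\DD$ as $b^2$, namely $2d<m$. This is a contradiction.

(b) Fix the nodes. Only the values at the nodes matter, so by Theorem~\ref{pick} we may assume that $g\in\OO(\overline\DD,\DD)$. With $\omega$ and $Q$ as in \eqref{bl}, put
\[
q=\omega^2\lambda^{2d-m}N/Q^4,\qquad\psi_t=(b+g,\ bg+tq).
\]
The map $\psi_t$ is holomorphic near $\overline\DD$ and agrees with $\varphi$ at the nodes. On $\TT$ we have $q/b^2=w/|Q|^4>0$, so the function
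\[
k=\frac{q}{b(b-g)}=\frac{q/b^2}{1-g/b}
\]
is continuous and has positive real part there. Since $|b-g|$ is bounded below on $\TT$, the roots of $(z-b)(z-g)+tq$ are
\[
g+O(t)\qquad\text{and}\qquad b\,\bigl(1-tk+O(t^2)\bigr),
\]
uniformly on $\TT$. For small $t>0$ both lie in $\DD$, that is, $r\circ\psi_t<1$ on $\TT$. By Lemma~\ref{lift} the same holds on $\overline\DD$, and so $\psi_t\in\OO(\overline\DD,\GG_2)$.
\end{proof}

\begin{remark}
By part (a), $(\lambda+g,\lambda g)$ is an $m$-extremal for every $m\geq3$ and every $g\in\OO(\DD,\DD)$. It is not rational for $g=e^\lambda/3$, it is not $\GG_2$-inner for $g=0$, and it has degree $5$ for $g=\lambda^4$. So each of the three conclusions of \cite[Theorem~22]{KZ} can fail, and the answer to \cite[Question~14.2]{ALY1} is negative for $m\geq3$. The choices $g=0$ and $g=(1+\lambda)/2$ also contradict Theorems~19 and~21 of \cite{KZ}, respectively.

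We indicate a failing step in each earlier argument, in the notation of the paper concerned. Near the end of the proof of \cite[Theorem~19]{KZ}, in the case $a\neq0$, the factor $d=-cb(0)$ is cancelled although it may be zero. In the proof of \cite[Lemma~12]{Kos}, the identity that ends case~1) is not contradictory: it holds for every $\chi$ when $c=1/2$, $a^2=1/3$ and $\omega=1$.
\end{remark}

\subsection{Arbitrary weak $m$-extremals}

We can now prove the general result.

\begin{theorem}\label{main}
Let $m\geq2$ and let $\varphi:\DD\to\GG_2$ be a weak $m$-extremal. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $\varphi$ is $\GG_2$-inner and rational of degree at most $2m-2$;
\item[(ii)] $\varphi=(b+g,bg)$, where $b$ is a Blaschke product of degree $d$ with $1\leq d<m/2$, and $g\in\OO(\DD,\DD)$.
\end{enumerate}
Conversely, every map of the form \textup{(ii)} is an $m$-extremal.
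\end{theorem}

\begin{proof}
The converse is Proposition~\ref{red}(a). Write $\varphi=(s,p)$. Lemma~\ref{lift} gives a lifting $F$ with $\|F\|_\infty\leq1$. Let $A$ be the polynomial from Proposition~\ref{dual}.

\emph{Suppose that $\det A\not\equiv0$.} By \eqref{key},
\[
p^2=\det\widetilde A/\det A .
\]
This is a rational function of degree at most $4m-4$, unimodular on $\TT$ and without poles in $\DD$. Hence $p^2$ is a finite Blaschke product, and $p$ is a Blaschke product of degree $n\leq2m-2$. At almost every point of $\TT$ the roots of $z^2-sz+p$ lie in $\overline\DD$ and have unimodular product, so both lie on $\TT$. Thus $\varphi\in\partial_s\GG_2$ and $s=\bar sp$ a.e.\ on $\TT$.

Write $p=\omega\lambda^n\overline Q/Q$ on $\TT$ as in \eqref{bl}. Then $sQ=\omega\lambda^n\overline{sQ}$ a.e.\ on $\TT$. Comparing Fourier coefficients, we see that $sQ$ is a polynomial of degree at most $n$, as are $pQ$ and $Q$. So $\varphi$ is rational of degree at most $n$, and $\varphi(\TT)\subset\partial_s\GG_2$ by continuity. This is (i).

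\emph{Suppose that $\det A\equiv0$.} Outside a finite subset of $\DD$ the range of $A(\lambda)$ is a line. This line is invariant under $F(\lambda)$, because $FA=AF$. Hence $FA=bA$, where $b(\lambda)$ is an eigenvalue of $F(\lambda)$. The function $b$ is the quotient of an entry of $FA$ by an entry of $A$, and it is bounded, so it extends holomorphically to $\DD$. It satisfies $b^2-sb+p=0$. Therefore
\[
\varphi=(b+g,bg),\qquad\text{where }g=s-b\ \text{ and }\ b,g\in\OO(\DD,\DD).
\]
Now \eqref{key} reads $b^2A=\widetilde A$. So $b^2$ is rational of degree at most $2m-2$, and it is unimodular on $\TT$, where $\|\widetilde A\|=\|A\|$. Thus $b$ is a Blaschke product of degree $d$ with $1\leq d\leq m-1$. If $g$ is also a Blaschke product of degree at most $m-1$, then (i) holds. Otherwise Proposition~\ref{red}(b) gives $2d<m$, which is (ii).
\end{proof}

\begin{remark}
Case (ii) cannot occur when $m=2$. Nor can it occur when $s^2-4p$ has a zero of odd order in $\DD$, since in that case $s^2-4p=(b-g)^2$.
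\end{remark}

\subsection{Which $3$-extremals are inner and rational of degree at most $4$}

For $m=3$ we obtain the corrected form of \cite[Theorem~22]{KZ}.

\begin{theorem}\label{three}
Let $\mathcal E$ be the set of all maps $(b+g,bg)$ such that $b\in\Aut(\DD)$ and $g\in\OO(\DD,\DD)$ is not a Blaschke product of degree at most $3$.
\begin{enumerate}
\item[(a)] Every weak $3$-extremal in $\GG_2$ outside $\mathcal E$ is $\GG_2$-inner and rational of degree at most $4$.
\item[(b)] Every element of $\mathcal E$ is a $3$-extremal, and none of them is both $\GG_2$-inner and rational of degree at most $4$.
\item[(c)] Any extremally solvable three-point data in $\GG_2$ have a solution that is $\GG_2$-inner and rational of degree at most $4$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Apply Theorem~\ref{main}. In case (ii) we have $d=1$, so $b\in\Aut(\DD)$. As the map is not in $\mathcal E$, the function $g$ is a Blaschke product of degree at most $3$, and the conclusion follows.

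(b) Extremality is Proposition~\ref{red}(a). If $(b+g,bg)$ were $\GG_2$-inner and rational of degree at most $4$, then $bg$ would be a Blaschke product of degree at most $4$. Hence $g$ would be a Blaschke product of degree at most $3$.

(c) Take any solution. If it is not in $\mathcal E$, use (a). If it is, use Theorem~\ref{pick} to replace $g$ by a Blaschke product of degree at most $3$ with the same values at the nodes.
\end{proof}

\end{document}
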